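# Bounded-memory equilibria by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Ibsen-Jensen and Totzke proved that, in partial-information mean-payoff games with bounded-memory strategies, approximate equilibria and zero-sum strategies can be found in FNP^NP, and that the exact existence problems are in PSPACE. We give a short proof of both bounds. The FNP^NP proof uses no real algebraic geometry and no perturbation theory of Markov chains. Its main step, the existence of short witnesses, follows from two applications of Dirichlet's pigeonhole argument to the logarithms of the probabilities.

## 1. The theorem

We use the model of [1]. The number $k$ of players is fixed. A game consists of finite sets $V$ of states, $A$ of actions, $S$ of signals and $C\subset\mathbb Q$ of rewards, an initial state and signal vector, and a transition function
$$\Delta:V\times A^k\to\mathrm{Dist}(C^k\times S^k\times V).$$
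In each round every player sees only their own signal and chooses an action. Then $\Delta$ draws the rewards, the next signals and the next state.

The input includes a memory bound for each player, in unary. A *strategy* has that many memory modes, some possibly unused, and starts in the first. For each mode and signal it specifies a distribution on actions and a distribution on next modes. All strategies below, including deviations, obey these bounds. For a profile $x$ of strategies, $U_i(x)$ is the expectation of the liminf of player $i$'s average reward.

We describe a distribution by nonnegative *weights* with positive sum, to which its probabilities are proportional. Strategies and profiles are thus vectors of real weights. A *float* is a number $m2^e$, with integers $m\ge0$ and $e$ both written in binary. The weights of $\Delta$ are floats, so they may be doubly exponentially small. The other numerical inputs are rationals in binary.

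We treat two problems together.

* **Equilibrium problem.** Here $x,y$ are profiles, and
$$\Phi(x,y)=\max_i\,[\,U_i(y_i,x_{-i})-U_i(x)\,].$$
* **Zero-sum problem.** Here $k=2$, a threshold $v$ is given, $x,y$ are strategies of players 1 and 2, and
$$\Phi(x,y)=v-U_1(x,y).$$

In both cases put $R(x)=\sup_y\Phi(x,y)$. The inequality $R(x)\le\varepsilon$ says that $x$ is an $\varepsilon$-Nash equilibrium, or that $x$ $\varepsilon$-achieves $v$, with respect to the memory bounds.

**Theorem.** *For every fixed $k$, the following hold for both problems.*

**(a)** *Given an instance, $\varepsilon\ge0$ and $\delta>0$, one can find in* FNP^NP *a float vector $x$ with $R(x)\le\varepsilon+\delta$, provided that some real $x$ has $R(x)\le\varepsilon$. Precisely, there is a* coNP *test on float vectors of polynomial length that accepts only vectors with $R(x)\le\varepsilon+\delta$, and accepts at least one vector if the proviso holds.*

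**(b)** *Given an instance and $\varepsilon\ge0$, deciding whether some $x$ has $R(x)\le\varepsilon$ is in* PSPACE.

These are the two upper-bound theorems of [1, Section 3]. There, part (a) is stated as finding $x$ with $R(x)\le\varepsilon$ when some $x$ has $R(x)<\varepsilon/3$. That follows from (a) with parameters $\varepsilon/3$ and $2\varepsilon/3$. Section 6 covers the normalised output format of [1] and parity objectives.

## 2. Previous work and what is new

Good strategies may need doubly exponentially small probabilities [3]. Frederiksen and Miltersen [2] dealt with this in concurrent reachability games by guessing floats and checking them with an NP oracle. Bose, Ibsen-Jensen and Totzke [1] extended that scheme to the present setting. Their proof uses:

1. an elimination calculus for Markov chains with rewards and durations, justified through recurrent classes;
2. a case-by-case first-order encoding of that calculus;
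3. quantifier elimination with coefficient bounds, algebraic sample points and root bounds [4], to bound the probabilities from below;
4. Solan's perturbation theorem [5];
5. a separate rounding analysis for each elimination rule.

To my knowledge, theirs is the only previous proof of the general theorem. Related bounds are known for concurrent parity games [6] and for stationary equilibria of turn-based games [7]. The latter also relies on real-algebraic bounds and Solan's theorem. Asadi and Chatterjee [8] recently improved value approximation for perfect-information zero-sum games to TFNP. Their results extend to special cases of partial information, but not to the general problem.

**What is new is the proof.** We keep the guess-and-check scheme and replace all five ingredients. We isolate one inequality, called *tameness*, and show that:

* subtraction-free circuits satisfy it;
* it survives taking a supremum over some of the variables;
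* it implies that every value is nearly attained at a point of polynomial bit length.

Part (a) uses only two textbook facts without proof: time averages in a finite Markov chain converge almost surely, and Cesàro convergence implies Abel convergence.

Part (b) also uses, as [1] does, the following result: *deciding prenex first-order sentences over the reals, with integer coefficients and a fixed number of quantifier blocks, is in PSPACE* [13; see also 4]. Some such tool is unavoidable, since exact threshold problems are $\exists\mathbb R$-hard already for one memoryless player [14].

Several ideas are borrowed. The elimination in Lemma 1 is that of Grassmann, Taksar and Heyman [9]; see [10] for the circuit viewpoint. Shrinking a vector by simultaneous Diophantine approximation is an idea of Frank and Tardos [11]. Passing to dominant monomials is standard in tropical geometry, and a related compression of exponents for recursive games appears in [12].

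**Conventions.** Apply an increasing affine map to the rewards and to $v$, and rescale $\varepsilon$ and $\delta$, so that all rewards lie in $[1,2]$. We write $\|\cdot\|$ for the maximum norm and $2^a$ for $(2^{a_1},\dots,2^{a_n})$.

## 3. Payoffs are limits of subtraction-free circuits

A *circuit* is a sequence of operations $+,\times,\div$ applied to inputs, the constants $0$ and $1$, and earlier results. There is no subtraction. Its *size* is the number of operations. Whenever we speak of its value, it is understood that no division by zero occurs. By doubling and repeated squaring, every float and every nonnegative rational has a circuit of size linear in its length.

**Lemma 1.** *For each player $i$ one can construct in polynomial time a circuit $W_i$ such that, for every profile $x$,*
$$W_i(x,\lambda)\in[1,2]\ \text{ for all }\lambda>0,\qquad \lim_{\lambda\to0}W_i(x,\lambda)=U_i(x).$$

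*Proof.* The profile induces a Markov chain whose states record the game state, the signals, the memory modes and the last rewards (arbitrary at the start). Number these states $1,\dots,N$, with $1$ initial. Since $k$ is fixed, $N$ is polynomial. Each entry $p_{jl}$ of the transition matrix $P$ is a sum, over action vectors, of products of $2k+1$ normalised weights. So it has a polynomial-size circuit in $x$.

Let $r_j$ be player $i$'s reward in state $j$. Time averages converge almost surely, so by bounded convergence $U_i(x)$ is the Cesàro limit of $(P^tr)_1$. It is therefore also the Abel limit $\lim_{\lambda\to0}w_1$, where
$$w=\sum_{t\ge0}\lambda(1+\lambda)^{-t-1}P^tr\ \in[1,2]^N.$$

It remains to compute $w_1$ by a circuit. The identity $(1+\lambda)w=\lambda r+Pw$ has the form
$$\beta_jw_j+\sum_{l\le m}p_{jl}(w_j-w_l)=\alpha_j\qquad(j\le m),\tag{1}$$
with $m=N$, $\alpha_j=\lambda r_j$ and $\beta_j=\lambda>0$. Put $d=\beta_m+\sum_{l<m}p_{ml}>0$. The last equation reads $dw_m=\alpha_m+\sum_{l<m}p_{ml}w_l$. Hence
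$$d\,(w_j-w_m)=\beta_mw_j+\sum_{l<m}p_{ml}(w_j-w_l)-\alpha_m .$$
Substituting this into the equations $j<m$ gives a system of the form (1) in $m-1$ unknowns, with
$$\alpha_j'=\alpha_j+\frac{p_{jm}}d\alpha_m,\qquad \beta_j'=\beta_j+\frac{p_{jm}}d\beta_m>0,\qquad p_{jl}'=p_{jl}+\frac{p_{jm}}d p_{ml}.$$
Repeat until $m=1$, and output $w_1=\alpha_1/\beta_1$. This takes $O(N^3)$ operations. ∎

**Proof of Theorem (b).** Define $\Phi_\lambda$ like $\Phi$, with $W_i(\cdot,\lambda)$ in place of $U_i$. Then $\Phi_\lambda\to\Phi$ pointwise as $\lambda\to0$. So some $x$ has $R(x)\le\varepsilon$ if and only if
$$\exists x\ \ \forall y\ \forall\theta>0\ \ \exists\lambda\in(0,\theta):\quad\Phi_\lambda(x,y)<\varepsilon+\theta,$$
where $x,y$ range over valid weight vectors. For each circuit operation, add one variable to the last block and one equation of degree at most two. The result is a polynomial-size sentence with three quantifier blocks, which is decidable in PSPACE. ∎

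The next lemma handles both the rounding of strategies and the rounding of arithmetic.

**Lemma 2.** *Suppose a circuit of size $s$ has a value in $[1,2]$ at some nonnegative input. Let $0<\eta\le1$ and $u\ge2s+3+\log_2(1/\eta)$. Truncating any of the inputs and intermediate results to $u$ significant bits changes the value by at most $\eta$. In particular, on float inputs the value can be computed within $\eta$ in time polynomial in $s$, the input length and $\log(1/\eta)$.*

*Proof.* A truncation multiplies a number by a factor in $[2^{-\gamma},1]$, where $\gamma=2^{2-u}$. If two nonnegative operands are each correct up to a factor $2^{\pm g}$, then their sum, product and quotient are correct up to $2^{\pm2g}$. By induction, the $j$-th result is correct up to $2^{\pm3^j\gamma}$. We have $3^s\gamma\le\eta/2$, so the final error is at most $2(2^{\eta/2}-1)\le\eta$.

Now truncate everywhere, with the least admissible $u$. An operation at most doubles the largest absolute exponent and adds $O(u)$, so exponents keep polynomial length. Each truncated operation takes polynomial time. For addition, note that a summand smaller than the other by a factor above $2^u$ does not affect the truncated sum. ∎

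## 4. Tame functions

**Definition.** Let $K\ge1$ be an integer. A bounded function $F:\mathbb R^n\to\mathbb R$ is *$K$-tame* if
$$|F(e+tz)-F(e+2tz)|\le K/t\quad\text{whenever } t>0,\ z\in\mathbb Z^n,\ \|e\|\le t/K.\tag{2}$$

Thus, near a point of a coarse lattice $t\mathbb Z^n$, doubling the lattice point while keeping the offset $e$ hardly changes $F$.

The following rules are immediate.

* A $K$-tame function is $K'$-tame for every $K'\ge K$.
* Negation, adding a constant, adding dummy variables and taking the maximum of finitely many functions all preserve $K$-tameness.
* The difference of two $K$-tame functions is $2K$-tame.

### 4.1 Payoffs are tame

**Lemma 3.** *If a circuit $W$ of size $s$ maps $(0,\infty)^n$ into $[1,2]$, then $F(a)=W(2^a)$ is $2^{s+3}$-tame.*

*Proof.* By induction, the $j$-th result is a quotient of two sums, each of at most $2^{2^j-1}$ monomials of degree at most $2^j$. Here monomials have coefficient $1$ and may be repeated. Put $D=2^s$ and $K=8D$. Then $W=f/g$, where $f$ and $g$ are nonempty sums of at most $2^D$ monomials of degree at most $D$.

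Fix $t,z,e$ as in (2). We may assume $t>K$, since otherwise (2) is trivial. Let $\tau\ge t$. At the point $2^{e+\tau z}$, the monomial with exponent vector $\nu$ equals $2^{\nu\cdot e}\,2^{\tau\,\nu\cdot z}$. Here $|\nu\cdot e|\le D\|e\|$, and $\nu\cdot z$ is an integer.

Let $d_f$ be the largest value of $\nu\cdot z$ among the monomials of $f$. Let $c_f$ be the sum of $2^{\nu\cdot e}$ over those attaining it. All the others have $\nu\cdot z\le d_f-1$, so
$$f(2^{e+\tau z})=c_f\,2^{\tau d_f}\,(1+\theta_f(\tau)),\qquad 0\le\theta_f(\tau)\le2^{D+2D\|e\|-\tau}\le2^{-\tau/2}.$$
The last step uses $D\le t/8$ and $D\|e\|\le t/8$. The same holds for $g$, and therefore
$$F(e+\tau z)=\frac{c_f}{c_g}\,2^{\tau(d_f-d_g)}\,\frac{1+\theta_f(\tau)}{1+\theta_g(\tau)}.$$
This stays in $[1,2]$ as $\tau\to\infty$, which forces $d_f=d_g$ and $c_f/c_g\le2$. Hence $|F(e+\tau z)-c_f/c_g|\le2\cdot2^{-\tau/2}$. Taking $\tau=t$ and $\tau=2t$ bounds the left side of (2) by $4\cdot2^{-t/2}\le8/t\le K/t$. ∎

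**Corollary 4.**

**(i)** *Fix some weights of a profile to be floats, possibly zero. Write the others as $2^{a_1},\dots,2^{a_n}$, and suppose this gives a valid profile $x(a)$. Then $a\mapsto U_i(x(a))$ is $K$-tame, with $\log K$ polynomial in the length of the instance and of the fixed floats.*

**(ii)** *For a float profile $x$, one can compute $U_i(x)$ within $\eta\in(0,1]$ in time polynomial in the input length and $\log(1/\eta)$.*

*Proof.* Build the fixed floats into the circuit $W_i$. By Lemma 3, $F(a,c)=W_i(x(a),2^c)$ is $K$-tame for such a $K$. Moreover, $F(a,c)\to U_i(x(a))$ as $c\to-\infty$.

(i) Apply (2) to $F$ with offset $(e,0)$ and integer vector $(z,-j)$, and let $j\to\infty$.

(ii) All weights are now fixed, so $F$ depends only on $c$, and (2) gives $|F(-t)-F(-2t)|\le K/t$. Summing over $t,2t,4t,\dots$ yields
$$|W_i(x,2^{-t})-U_i(x)|\le2K/t.$$
Take $t=\lceil4K/\eta\rceil$. Then $2^{-t}$ is a float of polynomial length, and Lemma 2 computes $W_i(x,2^{-t})$ within $\eta/2$. ∎

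### 4.2 Two uses of the pigeonhole principle

**Dirichlet's lemma.** *For $a\in\mathbb R^n$, $L>0$ and an integer $M\ge1$, there are an integer $1\le q\le M^n$ and a vector $z\in\mathbb Z^n$ such that*
$$a=e+(L/q)\,z\quad\text{with}\quad\|e\|\le L/(qM).$$

Indeed, cut $[0,1)^n$ into $M^n$ cubes of side $1/M$. Two of the points $ja/L \bmod 1$, for $0\le j\le M^n$, lie in the same cube. Let $q$ be the difference of their indices. Then $qa/L$ is within $1/M$ of an integer vector $z$.

**Lemma 5 (suprema).** *If $F:\mathbb R^n\times\mathbb R^m\to\mathbb R$ is $K$-tame, then $G(a)=\sup_bF(a,b)$ is $K'$-tame, where $K'=(2K)^{m+1}$.*

*Proof.* Let $t>0$, $z\in\mathbb Z^n$ and $\|e\|\le t/K'$. Let $(i,j)$ be $(1,2)$ or $(2,1)$. Given any $b\in\mathbb R^m$, apply Dirichlet's lemma to it with $L=it$ and $M=2K$. With $\tau=t/q$, this gives
$$b=e'+i\tau z',\qquad z'\in\mathbb Z^m,\qquad\|e'\|\le\tau/K,\qquad q\le(2K)^m.$$
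Since $Kq\le K'$, we also have $\|e\|\le\tau/K$. Now
$$(e+itz,\ b)=(e,e')+i\tau\,(qz,z'),$$
so (2) applies to $F$ at scale $\tau$:
$$F(e+itz,\ b)\le F(e+jtz,\ e'+j\tau z')+K/\tau\le G(e+jtz)+K'/t.$$
Taking the supremum over $b$ gives $G(e+itz)\le G(e+jtz)+K'/t$. The two choices of $(i,j)$ prove (2) for $G$. ∎

**Lemma 6 (shrinking).** *Let $F:\mathbb R^n\to\mathbb R$ be $K$-tame, let $\eta>0$, and put $B=4(2K)^{n+1}/\eta$. For every $a$ there is an $a^*$ with $\|a^*\|\le B$ and $|F(a)-F(a^*)|\le\eta$.*

*Proof.* Suppose $\rho=\|a\|>B$. Apply Dirichlet's lemma with $L=\rho$ and $M=2K$, and put $t=\rho/(2q)$. Then
$$a=e+2tz,\qquad\|e\|\le t/K\le\rho/2.$$
Replace $a$ by $e+tz=(a+e)/2$. The new point has norm at most $3\rho/4$. By (2), the value of $F$ changes by at most $K/t\le(2K)^{n+1}/\rho$.

Repeat until the norm is at most $B$. Read backwards, the norms at which steps were taken exceed $B,\ \tfrac43B,\ (\tfrac43)^2B,\dots$. The total change is therefore at most
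$$\frac{(2K)^{n+1}}{B}\sum_{j\ge0}(3/4)^j=\eta.\qquad∎$$

## 5. Proof of Theorem (a)

Assume $\delta\le1$ and put $\eta=\delta/6$. Let $n$ be the number of weights in a profile.

By Lemma 2 there is a polynomially bounded $u$ such that truncating any weights to $u$ significant bits changes each $W_i(x,\lambda)$ by at most $\eta/2$, for all $x$ and $\lambda$. Letting $\lambda\to0$, the same holds for each $U_i$. So truncation changes $\Phi$, and hence $R$, by at most $\eta$.

**Step 1: short candidates.** *There is a polynomial bound $\ell_1$ such that, for every $x$, some float vector $x^*$ of length at most $\ell_1$ has $R(x^*)\le R(x)+2\eta$.*

Keep the zero weights of $x$ fixed and write the others as $2^a$, obtaining a family $x(a)$. For each possible support of $y$, define $y(b)$ in the same way. By Corollary 4(i) and the rules following (2), the function $\Phi(x(a),y(b))$ is $K$-tame. One $K$, with $\log K$ polynomial, serves for all supports.

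Take the supremum over $b$ using Lemma 5, and then the maximum over the finitely many supports of $y$. This shows that $R(x(a))$ is $K'$-tame for $K'=(2K)^{n+1}$. By Lemma 6, at a cost of $\eta$ we may assume
$$\|a\|\le4(2K')^{n+1}/\eta.$$
This bound has polynomially many bits. Truncating the weights $2^{a_j}$ to $u$ bits costs another $\eta$ and gives floats of polynomial length.

**Step 2: short deviations.** *There is a polynomial bound $\ell_2$ such that, for every float vector $x$ of length at most $\ell_1$ and every $y$, some float vector $y^*$ of length at most $\ell_2$ has $\Phi(x,y^*)\ge\Phi(x,y)-2\eta$.*

Fix $x$ and the zero weights of $y$. By Corollary 4(i), the function $b\mapsto\Phi(x,y(b))$ is tame with a constant of polynomial bit length. Apply Lemma 6 and truncate, as in Step 1.

**Step 3: the test.** By Corollary 4(ii), for float vectors $x,y$ we can compute in polynomial time a rational $\widetilde\Phi(x,y)$ within $\eta$ of $\Phi(x,y)$. Accept a valid float vector $x$ of length at most $\ell_1$ if and only if
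$$\widetilde\Phi(x,y)\le\varepsilon+3\eta\quad\text{for every valid float vector $y$ of length at most }\ell_2.$$
This is a coNP test.

Suppose some $x$ has $R(x)\le\varepsilon$. The vector $x^*$ from Step 1 satisfies $\widetilde\Phi(x^*,y)\le R(x^*)+\eta\le\varepsilon+3\eta$ for every tested $y$, so it is accepted.

Conversely, suppose $x$ is accepted. For every real $y$, Step 2 gives
$$\Phi(x,y)\le\Phi(x,y^*)+2\eta\le\widetilde\Phi(x,y^*)+3\eta\le\varepsilon+6\eta.$$
Hence $R(x)\le\varepsilon+\delta$. ∎

## 6. Two complements

**Normalised output.** In [1], a distribution on $d$ outcomes is written with $u$-bit floats whose sum is within a factor $(1-2^{1-u})^{\pm d}$ of $1$. To obtain this format, run (a) with $\delta/2$. Then divide each weight by the sum for its distribution, using $u$-bit truncated arithmetic with $u\ge\ell_1$. Each new weight involves $d-1$ truncated additions and one truncated division, which gives the required bound on the sum. Now apply Lemma 2 to the circuit that first normalises and then computes $W_i$. For a large enough polynomial $u$, it shows that the conversion changes $R$ by at most $\delta/2$.

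**Parity objectives.** As in [1], the theorem extends to the case where $U_i$ is the probability that player $i$'s largest priority seen infinitely often is even. In the chain of Lemma 1, record priorities in place of rewards. Put $r_j=2$ if state $j$ lies in a bottom strongly connected component whose largest priority for player $i$ is even. Put $r_j=1$ otherwise. The mean payoff for $r$ is then $1+U_i(x)$.

The vector $r$ depends only on the support of the profile, and is computable from it in polynomial time. Treat $r$ as an additional input of $W_i$. Every step in the proof of (a) either keeps supports fixed or maximises over them, so that proof applies unchanged. For (b), add to the last quantifier block variables for the gates of Boolean circuits computing $r$ from the supports.

## References

1. S. Bose, R. Ibsen-Jensen, P. Totzke. Bounded-memory strategies in partial-information games. LICS 2024. arXiv:2405.09406.
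2. S. K. S. Frederiksen, P. B. Miltersen. Approximating the value of a concurrent reachability game in the polynomial time hierarchy. ISAAC 2013.
3. K. A. Hansen, M. Koucký, P. B. Miltersen. Winning concurrent reachability games requires doubly-exponential patience. LICS 2009.
4. S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
5. E. Solan. Continuity of the value of competitive Markov decision processes. *J. Theoret. Probab.* 16, 2003.
6. A. Asadi, K. Chatterjee, R. Saona, J. Svoboda. Concurrent stochastic games with stateful-discounted and parity objectives: complexity and algorithms. arXiv:2405.02486, 2024.
7. A. Asadi, L. Brice, K. Chatterjee, K. S. Thejaswini. ε-Stationary Nash equilibria in multi-player stochastic graph games. FSTTCS 2025. arXiv:2508.15356.
8. A. Asadi, K. Chatterjee. The computational complexity of concurrent stochastic games: exact value and approximation. arXiv:2611.30447, 2026.
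9. W. K. Grassmann, M. I. Taksar, D. P. Heyman. Regenerative analysis and steady state distributions for Markov chains. *Oper. Res.* 33, 1985.
10. S. Fomin, D. Grigoriev, G. Koshevoy. Subtraction-free complexity, cluster transformations, and spanning trees. *Found. Comput. Math.* 16, 2016. arXiv:1307.8425.
11. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
12. *Existence and computation of monomial families of near-optimal strategies for recursive games.* arXiv:2608.08017, 2026.
13. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I–III. *J. Symbolic Comput.* 13, 1992.
14. S. Junges, J.-P. Katoen, G. A. Pérez, T. Winkler. The complexity of reachability in parametric Markov decision processes. *J. Comput. System Sci.* 119, 2021.
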